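# Non-minimal Elliptic Threefolds beyond the Adiabatic Regime: Towers and Endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify light towers at infinite distance in the complex structure moduli space of six-dimensional F-theory without taking an adiabatic limit. We do so by studying the supergravity metric on the base and its massive graviton spectrum. For any base and any Kähler class, we prove that every one-parameter infinite-distance degeneration either has an exponentially light Kaluza-Klein tower or is a weak coupling limit. Our main result concerns single infinite-distance limits over Hirzebruch surfaces and the projective plane, including the vertical models, for which no adiabatic analysis is available. We determine the asymptotic metric and prove that the graviton spectrum converges to that of an explicit Sturm-Liouville problem fixed by intersection numbers. Standard dualities then identify the endpoints, provided the volume grows fast enough to suppress instantons. In particular, we recover the warped Hořava-Witten background, and find a fractional M5-brane in the vertical models.

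## 1 Introduction and summary

This article concerns the infinite-distance limits of six-dimensional F-theory in which the elliptic Calabi-Yau threefold acquires non-minimal fibers. The Distance Conjecture [1] predicts an exponentially light tower in each such limit. The Emergent String Conjecture [2] requires it to consist of Kaluza-Klein modes or of excitations of a weakly coupled critical string. This is hard to test in six dimensions, because the shrinking cycles are 3-cycles and do not give rise to BPS particles.

The closest earlier work is that of Álvarez-García, Lee and Weigand [3, 4], which builds on the eight-dimensional analysis of [5]. They resolve the degenerations into chains of log Calabi-Yau threefolds and interpret them as decompactifications with defects. Their towers come from M2-branes on locally defined 2-cycles. These are under control only in the adiabatic regime, where the base of a Hirzebruch surface is much larger than its fiber. They leave three problems open:

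- the towers and endpoints away from that regime;
- the vertical models, to which the adiabatic argument does not apply;
- other bases, genus-one curves, intersecting curves and codimension-two degenerations.

Later work has treated the corresponding limits of four-dimensional Type IIB theory, where BPS particles exist [6]. For four-dimensional F-theory, it has been argued that the Kähler moduli must be scaled along with the complex structure [7]. In eight dimensions the stretching of the base and its Kaluza-Klein modes are known [8, 9], and towers in given warped backgrounds were computed in [10, 11]. To our knowledge, the three problems above have remained open.

We address them by analysing the Monge-Ampère equation for the metric on the base. Let $u\to0$ be the degeneration, $L=-\log|u|$, and $\mathcal V$ the volume of the base. Our results are the following.

- **All degenerations (Theorem 3.5).** For any base and Kähler class, either every fixed level of the graviton tower obeys $m_k^2/M_{\rm Pl}^2\asymp1/(\mathcal VL)$, or the string coupling tends to zero outside a set of vanishing relative volume.
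- **Single infinite-distance limits (Theorem 4.1).** For horizontal, vertical, mixed and genus-one models over $\mathbb F_n$, and for models over $\mathbb P^2$, the base stretches along an interval. We find its asymptotic metric and prove that $m_k^2/M_{\rm Pl}^2\sim2\pi\nu_k/(\mathcal VL)$, with $\nu_k$ the eigenvalues of an explicit ordinary differential operator.
- **Endpoints (Section 5).** Whenever instantons are suppressed, this tower is parametrically lighter than the M2-brane towers of [4]. Depending on the growth of $\mathcal V$, the genus-zero models decompactify to nine, ten or eleven dimensions.

The first two items are theorems about the two-derivative background. The third is a physical deduction from them that uses standard dualities.

Our methods owe much to work on smooth polarised Calabi-Yau degenerations. In that setting the volume form [12], the diameter [13] and the limiting potential, with its relation to optimal transport [14], are understood. For certain hypersurfaces the collapse to an interval has been constructed by gluing [15]. Cao [16] obtained eigenvalue estimates of order $1/L$ for Kähler degenerations and suggested a general principle of spectral convergence. These results do not cover the F-theory limit, where the elliptic fiber has zero size and the metric is singular along the 7-branes. Theorem 3.5 is the F-theory counterpart of the estimates in [13, 16]. Theorem 4.1 goes further and determines the limit of every rescaled eigenvalue.

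Section 2 fixes the setting. Section 3 treats general degenerations, and Section 4 contains the main theorem. Section 5 gives the physical interpretation, and Section 6 lists what remains open. Three computations are placed in the appendices.

## 2 Review: Degenerations and the metric on the base

### 2.1 The base metric and its graviton tower

Let $B$ be a smooth projective surface. Let $f_u$ and $g_u$ be sections of $-4K_B$ and $-6K_B$ that depend holomorphically on $u$ in a disc $D$. Put $\Delta=4f^3+27g^2$ and $M=\max(|f|^3,|g|^2)$. The symbols $\lesssim$ and $\asymp$ denote bounds, for small $u$, with constants independent of $u$.

Let $\mathcal A(f,g)$ be the covolume of the period lattice of $dX/Y$ on $Y^2=X^3+fX+g$. Then $\mathcal A(\lambda^4f,\lambda^6g)=|\lambda|^{-2}\mathcal A(f,g)$, so $M^{1/6}\mathcal A$ depends only on the $j$-invariant. Since $\operatorname{Im}\tau\sim\log|j|/2\pi$ at large $j$,

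$$\mathcal A\asymp M^{-1/6}\log(32M/|\Delta|),\tag{2.1}$$

and the ratio of the two sides converges as $j\to\infty$.

The Calabi-Yau volume form pushes forward to the probability measure

$$\mu_u=Z(u)^{-1}\mathcal A(f_u,g_u)\,d^2z_1\,d^2z_2$$

on $B$. We assume that $\Delta_u\not\equiv0$ and $Z(u)<\infty$ for $u\ne0$, so that these members lie at finite distance.

Fix a Kähler class $J$ with $J^2=2$ and a Kähler form $\theta\in J$. We normalise $d^c$ by $dd^c\log|z|=\delta_0$, and abbreviate plurisubharmonic as psh. The Einstein-frame background is the product $\mathbb R^{1,5}\times B$ with Kähler form $\mathcal V^{1/2}\omega_u$, where [17, 18]

$$\omega_u=\theta+dd^c\varphi_u,\qquad\tfrac12\omega_u^2=\mu_u,\qquad\sup\varphi_u=0.\tag{2.2}$$

For any probability measure with an $L^p$ density, $p>1$, this equation has a unique continuous $\theta$-psh solution [19]. If the measure is a smooth positive multiple of $\mu_u$, the solution defines a smooth Kähler metric on $B_u^\circ=\{\Delta_u\neq0\}$; see [18] and [20, Appendix B].

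The spin-two masses are the eigenvalues of the scalar Laplacian of the internal metric [21]. We work with the rescaled energy

$$Q_u(v)=L\int_{B_u^\circ}dv\wedge d^cv\wedge\omega_u=\frac L{2\pi}\int|dv|^2_{\omega_u}\,d\mu_u,$$

defined on all $v\in L^2(\mu_u)\cap H^1_{\rm loc}(B_u^\circ)$ for which it is finite. Denote its eigenvalues by $0=\nu_0(u)<\nu_1(u)\le\cdots$. In ten-dimensional Planck units $M_{\rm Pl}^4=\mathcal V$, and so

$$\frac{m_k^2}{M_{\rm Pl}^2}=\frac{2\pi\,\nu_k(u)}{\mathcal V L}.\tag{2.3}$$

The dependence on $\mathcal V$ is exact. Our results therefore hold along any trajectory $\mathcal V(L)$.

### 2.2 Single infinite-distance limits

We use the open-chain resolutions of [3]. Let $\sigma_u$ be a holomorphic family of sections of a line bundle, with $C=\{\sigma_0=0\}$ smooth, reduced and irreducible. Blow up $B\times D$ along $\{\sigma_u=u=0\}$. Then repeat along the curve where the strict transform of $\{\sigma_u=0\}$ meets the newest exceptional divisor, for $P\ge1$ blow-ups in total. We require $(f,g)$ to vanish to order at least $(4,6)$ on each centre, and we divide out these orders.

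The central fiber is a chain $B^0\cup\dots\cup B^P$, whose interface curves are copies of $C$. We require the generic fiber over $B^p=\{e_p=0\}$ to be of type $\mathrm I_{n_p}$, and write the resolved discriminant as $\Delta'\prod_pe_p^{n_p}$. The model is of Type II.a if all $n_p$ vanish, and of Type III otherwise.

We impose the absence of a second infinite-distance limit in the following form:

- **(a)** Restricted to any interface curve, $\Delta'\not\equiv0$ and $(f,g)$ has no zero of order $\geq(4,6)$.
- **(b)** On each $B^p$, away from the interfaces, $M^{-1/6}$ is locally integrable.

By a *single infinite-distance limit* we mean such a family with $B=\mathbb P^2$ or $\mathbb F_n$. For $n\geq1$ we also require $C\cdot h\le1$, where $h$ is the $(-n)$-curve. This holds for all the curves in Cases A to D of [3, 4], and for smooth anticanonical curves.

## 3 General properties of infinite-distance limits

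In this section the base and the family are arbitrary.

### 3.1 Distribution of the volume

**Lemma 3.1.** *There are $\kappa\in\mathbb Q$, $d\in\{0,1,2,3\}$ and $p>1$ such that $Z\asymp|u|^{2\kappa}L^d$ and $\log\|\mu_u/\theta^2\|_{L^p}\lesssim L$. If $d\ge1$, at least one of the following holds.*

1. *There are $q\in\{1,2\}$ with $q\geq d-1$, and sections $\sigma_1,\dots,\sigma_q$ of Hermitian line bundles on a blow-up of $B\times D$, with the following property. The functions $x_i=-\log\|\sigma_i\|/L$ satisfy $\liminf\mu_u(x\in E)\gtrsim|E|$ for all cubes $E$ inside a fixed cube of $\mathbb R^q$.*
2. *One has $d=1$, and $\operatorname{Im}\tau\gtrsim L$ outside a set of measure $O(1/L)$, with $\tau$ taken in the fundamental domain.*

The proof is in Appendix A. The Weil-Petersson potential is $-\log Z$. The limit is therefore at infinite distance exactly when $d\geq1$, and the canonically normalised distance grows as $\sqrt{d/2}\,\log L$ [22].

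### 3.2 Three estimates

The first estimate bounds an energy by an intersection number, as in [13].

**Lemma 3.2.** *Let $\sigma$ be a section of a Hermitian line bundle with curvature $\gamma$, on $B\times D$ or on a blow-up of it. Let $x=-\log\|\sigma\|/L$, $\psi\in C_c^\infty(\mathbb R)$ and $G'(x)=-\int_x^\infty\psi$. Then, on the fiber over $u$,*

$$L\int\psi(x)\,dx\wedge d^cx\wedge\omega_u=-\int G'(x)\,\gamma\wedge\omega_u.\tag{3.1}$$

*In particular, $Q_u(\chi(x))\lesssim\int\chi'^2$ if $\chi'\in C_c^\infty(\mathbb R)$.*

*Proof.* Choose $G$ to vanish at large $x$, so that $G(x)$ is smooth. Off the zeros of $\sigma$ we have $L\,dd^cx=\gamma$. Thus (3.1) is the identity $\int dd^cG(x)\wedge\omega_u=0$. The forms $\pm\gamma$ are bounded by a fixed Kähler form, whose pairing with $\omega_u$ does not depend on $u$. Taking $\psi=\chi'^2$ gives the last claim. ∎

At fixed $u$, apply the same argument to $\sigma=\Delta_u$, with $L$ replaced by a free large parameter. This gives cut-off functions around the discriminant with arbitrarily small energy. Hence $C_c^\infty(B_u^\circ)$ is dense in the domain of $Q_u$, and no boundary condition has to be chosen at the 7-branes.

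The second estimate uses Li's idea of rescaling the Skoda inequality [23].

**Lemma 3.3.** *Let $\mu$ be a probability measure with $\|\mu/\theta^2\|_{L^p}\le e^\Lambda$, where $\Lambda\ge1$. The solution of $(\theta+dd^c\varphi)^2=2\mu$ satisfies $\operatorname{osc}\varphi\le c\Lambda$, where $c$ depends only on $(B,\theta,p)$.*

*Proof.* There is $\alpha_0>0$ such that $\int e^{-\alpha_0\phi}\theta^2$ is bounded over all $\theta$-psh $\phi$ with $\sup\phi=0$ [24]. Hölder's inequality gives $\int e^{-\alpha\phi}d\mu\lesssim e^\Lambda$ for $\alpha=\alpha_0(1-1/p)$. Jensen's inequality then gives $\int e^{-\alpha\phi/\Lambda}d\mu\lesssim1$.

By [25, Theorem A], if $\int e^{-\alpha\phi}d\mu\le A_0$ for all sup-normalised $\theta'$-psh functions, then the solution for the Kähler form $\theta'$ and the measure $\mu$ has oscillation bounded in terms of $\alpha$ and $A_0$ alone. Apply this to $\theta'=\theta/\Lambda$. ∎

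In particular $|\varphi_u|\lesssim L$. The third estimate shows that light modes cannot concentrate in regions of small volume. It uses an auxiliary Monge-Ampère equation, in the spirit of [26, 16].

**Lemma 3.4.** *There is a constant $c$ such that, for every Borel set $K$ with $\mu_u(K)=\epsilon\in(0,1)$,*

$$(\epsilon^{-1/2}-1)\int_Kv^2d\mu_u\le c\Big(1+\frac{\log(1/\epsilon)}L\Big)Q_u(v)+2\int_{B\setminus K}v^2d\mu_u.\tag{3.2}$$

*Proof.* Solve $\frac12\omega'^2=\epsilon^{-1}1_K\mu_u$ in the class $J$. By Lemma 3.3 we can write $\omega'=\omega_u-dd^cy$, where $\Lambda\le y\le2\Lambda$ and $\Lambda=c(L+\log(1/\epsilon))$.

For bounded potentials, the inequalities $\omega_i^2\ge F_i\mu$, $i=1,2$, imply $\omega_1\wedge\omega_2\ge\sqrt{F_1F_2}\,\mu$ [27]. Therefore

$$-dd^cy\wedge\omega_u\ge2(\epsilon^{-1/2}1_K-1)\mu_u.$$

Take $v\in C_c^\infty(B_u^\circ)$, multiply by $v^2/y$ and integrate. The left side becomes $\int d(v^2/y)\wedge d^cy\wedge\omega_u$. Completing the square shows that this is at most $Q_u(v)/L$. On the right side use $y\le2\Lambda$ on $K$ and $y\ge\Lambda$ off $K$. The general case follows by density. ∎

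Thus $v^2$ is uniformly integrable when $\|v\|_{L^2(\mu_u)}$ and $Q_u(v)$ are bounded, uniformly in $u$. Together with Rellich's theorem on compact subsets of $B_u^\circ$, this shows that the spectrum of $Q_u$ is discrete.

### 3.3 Kaluza-Klein towers and weak coupling

**Theorem 3.5.** *In every infinite-distance limit, and for every Kähler class, $\nu_1(u)\gtrsim1$. Moreover, either the weak coupling alternative 2 of Lemma 3.1 holds, or*

$$\limsup_{u\to0}\nu_k(u)\le c\,k^{2/q}\qquad\text{for all }k\geq1,$$

*with $q$ as in Lemma 3.1 and $c$ independent of $k$. The latter always holds if $d\ge2$.*

*Proof.* Suppose that $v$ vanishes outside a set of measure $1/2$. Then (3.2) gives $\|v\|^2\lesssim Q_u(v)$. For general $v$, subtract a median and apply this to the positive and negative parts. This proves $\nu_1(u)\gtrsim1$.

Now assume alternative 1. On each side of the fixed cube choose $N$ disjointly supported bump functions $0\le\chi_j\le1$. We can arrange that $\int\chi_j'^2\lesssim N$ and that $\chi_j=1$ on an interval of length $\gtrsim1/N$.

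The $N^q$ products $\prod_i\chi_{j_i}(x_i)$ have disjoint supports, and for small $u$ their squared norms are $\gtrsim N^{-q}$. By Lemma 3.2 their energies sum to $O(N^2)$. At least half of them therefore have Rayleigh quotient $O(N^2)$. The min-max principle, with $N^q\asymp k$, gives the claim. ∎

In the Kaluza-Klein case, (2.3) shows that the masses at fixed $\mathcal V$ decay exponentially in the distance, with rate exactly $1/\sqrt{2d}$. In the other case, the fundamental string is weakly coupled and its tension is $\lesssim M_{\rm Pl}^2(\mathcal VL)^{-1/2}$. No assumption was made about the non-minimal locus, so intersecting curves and codimension-two degenerations are included.

## 4 Single infinite-distance limits as decompactifications along an interval

### 4.1 The limiting problem

Let $z$ be a holomorphic function that restricts to a coordinate on a disc in $C$. Let $s$ be $\sigma_u$ written in a local frame. We set

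$$s=e^{-Lx+i\vartheta},\qquad w=-\frac{\log s}{\sqrt{2\pi L}},\qquad dm=d^2w\,d^2z=dx\,\frac{d\vartheta}{2\pi}\,d^2z,$$

and write $\mu_u=R\,dm$. The component $B^p$ sits at $x=p$. The local coordinate $x$ differs from the global function $-\log\|\sigma_u\|/L$ by $1/L$ times a smooth function, and we use the same letter for both.

Let $n(x)$ be the piecewise linear function with $n(p)=n_p$. Define a probability density on $(0,P)$ by

$$\rho=1/P\quad\text{(Type II.a)},\qquad\rho(x)=n(x)\Big/\!\int_0^Pn\quad\text{(Type III)}.$$

Appendix B shows that $d=1$ and $d=2$ in the two cases, and that $\rho>0$ on $(0,P)$. It also gives a probability measure $\eta\,d^2z$ on $C$, with $\eta$ positive and continuous on the complement $C^\circ$ of a finite set, such that

$$R\ge(1-o(1))\,\rho(x)\,\eta(z)\qquad\text{uniformly on every box}.\tag{4.1}$$

Here a *box* is a set on which $x$ ranges over a compact subinterval of $(0,P)$, $z$ over a closed coordinate disc in $C^\circ$, and $\vartheta$ over the circle. If $C\cdot h=1$, we also remove the point $C\cap h$ from $C^\circ$.

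Both $\mu_u$ and $\rho\eta\,dm$ have total mass one. So (4.1) implies that $R\to\rho\eta$ in $L^1$ on boxes. It also implies that finitely many disjoint boxes carry all but an arbitrarily small part of $\mu_u$.

The Kähler class enters through the Zariski decomposition of $J-tC$. Let $t_*$ be the largest $t$ for which this class is pseudoeffective. On $\mathbb F_n$, with fiber class $\mathfrak f$, put $V_b=J\cdot h$ and $V_f=J\cdot\mathfrak f$. Let $r_C=1/n$ if $n\geq1$ and $C\cdot h=1$, and let $r_C=0$ in all other cases. Define

$$J_t=J-tC-r_C(t-V_b)_+\,h,\qquad H(t)=J_t\cdot C.$$

| Model | $C$ | $H(t)$ | $t_*$ |
|---|---|---|---|
| Horizontal | $h$ | $V_b+nt$ | $V_f$ |
| Vertical | $\mathfrak f$ | $V_f-r_C(t-V_b)_+$ | $V_b+nV_f$ |
| Mixed section | $h+(n+\alpha)\mathfrak f$ | $V_b+(n+\alpha)V_f-(n+2\alpha)t-r_C(t-V_b)_+$ | $\min\big(V_f,\frac{V_b+nV_f}{n+\alpha}\big)$ |
| Mixed bisection, $n\le1$ | $2h+(n+1)\mathfrak f$ | $2V_b+(n+1)V_f-4t$ | $\min\big(\frac{V_f}2,\frac{V_b+nV_f}{n+1}\big)$ |
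| $\mathbb P^2$ | degree $e\le3$ | $e(\sqrt2-et)$ | $\sqrt2/e$ |

The class $J_t$ is nef for $0\le t\le t_*$, with $J_{t_*}^2=0$ and $\frac d{dt}J_t^2=-2H$. The function $H$ is concave, with $H(0)>0$ and $H(t_*)\ge0$. Hence $W(t)=\int_0^tH$ increases strictly from $0$ to $1$ on $[0,t_*]$. We define $t(x)$ and $A(x)$ by

$$W(t(x))=\int_x^P\rho,\qquad A(x)=H(t(x)).\tag{4.2}$$

Let $0=\nu_0<\nu_1<\cdots$ be the eigenvalues of $Q(\chi)=\int_0^PA\chi'^2dx$ in $L^2(\rho\,dx)$, taken on its maximal domain. They solve

$$-(A\chi')'=\nu\rho\chi,\qquad A\chi'=0\ \text{ at }x=0,P.\tag{4.3}$$

In the variable $dy=\sqrt{\rho/A}\,dx$ the interval has finite length $\ell$. The weight $\sqrt{\rho A}$ behaves at each end like a non-negative power of the distance. The spectrum is therefore discrete, with $\nu_k\sim(\pi k/\ell)^2$.

**Theorem 4.1.** *Consider any single infinite-distance limit and any Kähler class $J$ with $J^2=2$.*

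1. *On every box, the Hermitian matrix of $\omega_u$ in the coordinates $(w,z)$ converges in $L^1(dm)$ to $\operatorname{diag}(\rho/A,\,A\eta)$. In this sense*
$$ds^2\simeq\frac{\rho}{A}\,\frac{L^2dx^2+d\vartheta^2}{2\pi L}+A\,\eta\,|dz|^2.\tag{4.4}$$
2. *For every $k$, one has $\nu_k(u)\to\nu_k$ as $u\to0$.*

It suffices to show that every sequence $u\to0$ has a subsequence with these properties. We pass to subsequences without further comment.

### 4.2 The asymptotic metric

Let $T$ and $S$ be the $w\bar w$ and $z\bar z$ entries of the matrix of $\omega_u$. Equivalently,

$$\omega_u\wedge d^2z=T\,dm,\qquad L\,dx\wedge d^cx\wedge\omega_u=S\,dm.$$

The determinant is $R$, so $R\le TS$. The integral of $T$ over a box is bounded because $d^2z\lesssim\theta$. That of $S$ is bounded by Lemma 3.2.

Write the integrand of $Q_u(v)$ as $\mathcal E(v)\,dm$. The norm of $dv$ bounds the derivative along any unit vector. Using vectors in the $w$ and $z$ planes gives

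$$\mathcal E(v)\ge\frac RT\big(v_x^2+L^2v_\vartheta^2\big),\qquad\mathcal E(v)\ge\frac L{2\pi}\frac RS\,|\nabla_zv|^2.\tag{4.5}$$

We write $v_u\to\chi$ if $v_u$ converges to a function $\chi(x)$ in $L^1(dm)$ on every box.

**Lemma 4.2.** *If $\|v_u\|_{L^2(\mu_u)}$ and $Q_u(v_u)$ are bounded, then a subsequence satisfies $v_u\to\chi$ for some $\chi\in L^2(\rho\,dx)$. For two such sequences, $\int v_u\tilde v_u\,d\mu_u\to\int\chi\tilde\chi\rho\,dx$.*

*Proof.* On a box $R\gtrsim1$. By (4.5) and the Cauchy-Schwarz inequality,

$$\int\big(|v|+|v_x|+L|v_\vartheta|+L^{1/2}|\nabla_zv|\big)\,dm\lesssim1.$$

This bound holds across the discriminant, since $C_c^\infty(B_u^\circ)$ is dense. The embedding $W^{1,1}\subset L^1$ is compact, so a subsequence converges on the box. Its limit is independent of $\vartheta$ and $z$.

Changes of chart have bounded Jacobian and shift $x$ by $O(1/L)$. The limits therefore agree on overlaps. Since $C^\circ$ is connected, they define a single function $\chi$. The remaining claims follow from (4.1) and the uniform integrability given by (3.2). ∎

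The potential itself satisfies these hypotheses. Indeed, $\varphi_u/L$ is bounded, and

$$Q_u(\varphi_u/L)=L^{-1}\int(-\varphi_u)(\omega_u-\theta)\wedge\omega_u\lesssim1.$$

So $\varphi_u/L\to F(x)$ for some $F$. By boundedness, this convergence also holds over discs that meet $C\setminus C^\circ$.

Let $L\Phi$ be the sum of $\varphi_u$ and a smooth local potential of $\theta$. Then $T=\Phi_{xx}+L^2\Phi_{\vartheta\vartheta}$. Integration by parts gives

$$\int\psi(x)\beta(z)\,T\,dm\to\int\psi\,dF'\int\beta\,d^2z\tag{4.6}$$

for smooth compactly supported $\psi$ and $\beta$. Since $T\geq0$, the function $F$ is convex and (4.6) extends to continuous test functions. Put $\hat t=-F'$.

From now on, $\{\beta_i\}$ denotes a finite family of smooth functions $0\le\beta_i\le1$ supported in disjoint discs of $C^\circ$. The number $b=\sum_i\int\beta_i\eta\,d^2z$ can be taken arbitrarily close to $1$.

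**Lemma 4.3.** *One has $0\le\hat t\le t_*$. For every $0\leq\psi\in C_c(0,P)$,*

$$\limsup\sum_i\int\psi\beta_iS\,dm\le\int\psi\,H(\hat t(x))\,dx.\tag{4.7}$$

The proof is in Appendix C. We now show that the total volume forces all these inequalities to be saturated.

*Proof of Theorem 4.1(1).* For any $a>0$, the quantity

$$E_u=a\eta T+\frac Sa-2\sqrt{\eta R}=\Big(\sqrt{a\eta T}-\sqrt{S/a}\Big)^2+2\sqrt\eta\,\big(\sqrt{TS}-\sqrt R\big)\tag{4.8}$$

is non-negative. Take $a$ constant, integrate against $\psi\beta_i$ and sum over $i$. Use (4.1), (4.6) and (4.7), and let $b\to1$. This gives the inequality of measures

$$2\sqrt\rho\,dx\le a\,dF'+a^{-1}H(\hat t)\,dx.$$

Take absolutely continuous parts and minimise over rational $a$. We obtain $\rho\le-\hat t'H(\hat t)$ almost everywhere.

Thus $W(\hat t(x))$ is non-increasing, takes values in $[0,1]$, and has derivative at most $-\rho$ almost everywhere. It follows that

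$$W(\hat t(x))\ge\int_x^P\rho,\qquad1-W(\hat t(x))\ge\int_0^x\rho.$$

Since $\int_0^P\rho=1$, both are equalities. Hence $\hat t=t$ and $F''=\rho/A$.

Now take $a=A(x)/\sqrt{\rho(x)}$ in (4.8). The same three limits give

$$\limsup\sum_i\int\psi\beta_iE_u\,dm\le(1-b)\int\psi\sqrt\rho\,dx.$$

Given a box, we may take $\psi\beta_1=1$ on it and let $b\to1$. So both terms on the right of (4.8) tend to zero in $L^1$ on every box.

Consequently $a\eta T+S/a\to2\eta\sqrt\rho$ in $L^1$. By Cauchy-Schwarz, also $a\eta T-S/a\to0$ and $\sqrt{TS-R}\to0$ in $L^1$. Hence $T\to\rho/A$ and $S\to A\eta$. The off-diagonal entry has modulus $\sqrt{TS-R}$, so it tends to zero. ∎

### 4.3 The asymptotic spectrum

Convergence of the metric in $L^1$ does not by itself control eigenvalues. We follow the variational scheme of [28], which requires a lower and an upper bound on energies.

**Lemma 4.4.** *If $v_u\to\chi$ as in Lemma 4.2, then $\liminf Q_u(v_u)\ge Q(\chi)$.*

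*Proof.* Let $\psi\in C_c^\infty(0,P)$. Pointwise,

$$\frac{\rho\eta\,v_x^2}T\ge2\psi\eta\,v_x-\frac{\psi^2\eta\,T}\rho.$$

Multiply by $\beta_i$, integrate and sum. Integrate the first term on the right by parts in $x$, and apply (4.6) to the second. Using (4.1) and (4.5), and letting $b\to1$, we find

$$\liminf Q_u(v_u)\ge-2\int\psi'\chi\,dx-\int\frac{\psi^2}A\,dx.$$

The supremum of the right side over $\psi$ is $Q(\chi)$. ∎

For the upper bound, the obvious test function $\chi(x)$ fails when $r_C\ne0$, because it can carry excess energy near $h$. We use differences of Monge-Ampère potentials instead.

**Lemma 4.5.** *Let $\chi$ lie in the domain of $Q$ and let $\delta>0$. There are a function $\tilde\chi$ within $\delta$ of $\chi$ in the form norm, and uniformly bounded functions $v_u\to\tilde\chi$, such that $\limsup Q_u(v_u)\le Q(\tilde\chi)+\delta$.*

*Proof.* By truncating $\chi$, making it constant near the ends and mollifying, we may assume that $A\chi'\in C_c^\infty(0,P)$. A further approximation lets us assume that $(A\chi')'=\zeta\rho$, with $\zeta\in C_c^\infty(0,P)$, $\int\zeta\rho=0$ and $\chi'$ compactly supported.

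For small $\epsilon>0$, let $\mu_u^\epsilon$ be the probability measure proportional to $(1+\epsilon\zeta(x))\mu_u$. It satisfies the $L^p$ bound of Lemma 3.1. It also satisfies (4.1), with $\rho$ replaced by $(1+\epsilon\zeta)\rho$. Everything proved so far therefore applies to the corresponding solution of (2.2), whose data we label by $\epsilon$.

Put $v_u=(\varphi_u^\epsilon-\varphi_u)/(\epsilon L)$. Then $v_u\to\chi_\epsilon$, where $\chi_\epsilon'=(t-t_\epsilon)/\epsilon$. We add a constant so that $\chi_\epsilon$ and $\chi$ have the same mean.

By (4.2), $W(t_\epsilon)-W(t)=-\epsilon A\chi'$. Hence $\chi'_\epsilon\to\chi'$ uniformly as $\epsilon\to0$, with supports in a fixed compact set.

Integration by parts gives

$$Q_u(v_u)+Q_u^\epsilon(v_u)=-\frac1\epsilon\int v_u\big((\omega_u^\epsilon)^2-\omega_u^2\big)\ \longrightarrow\ -2\int\chi_\epsilon\zeta\rho\,dx=2\int A\chi_\epsilon'\chi'\,dx.$$

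Applying Lemma 4.4 to $Q_u^\epsilon$, we obtain

$$\limsup Q_u(v_u)\le2\int A\chi'_\epsilon\chi'\,dx-\int A_\epsilon\chi_\epsilon'^2\,dx.$$

The right side tends to $Q(\chi)$ as $\epsilon\to0$. So we can take $\tilde\chi=\chi_\epsilon$ with $\epsilon$ small. ∎

*Proof of Theorem 4.1(2).* Apply Lemma 4.5 to the first $k+1$ eigenfunctions of $Q$, obtaining $v_{i,u}\to\tilde\chi_i$. Along a subsequence, the matrix $Q_u(v_{i,u},v_{j,u})-Q(\tilde\chi_i,\tilde\chi_j)$ converges. Its limit is positive semidefinite by Lemma 4.4, and has trace at most $(k+1)\delta$. The Gram matrices converge by Lemma 4.2. The min-max principle and $\delta\to0$ give $\limsup\nu_k(u)\le\nu_k$.

The first $k+1$ normalised eigenfunctions of $Q_u$ therefore have bounded energy. By Lemma 4.2 they converge to orthonormal functions. By Lemma 4.4, every unit vector in the span of these limits has $Q\le\liminf\nu_k(u)$. Hence $\nu_k\le\liminf\nu_k(u)$. ∎

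### 4.4 Explicit spectra of Type II.a models

For Type II.a, use $t$ as the coordinate. Since $dx=-PH\,dt$, equation (4.3) becomes

$$-\partial_t^2\chi=P\nu\,H(t)\,\chi,\qquad\partial_t\chi=0\ \text{ at }t=0,t_*.$$

As $H$ is piecewise linear, this is solved by Airy or Bessel functions.

**Horizontal models.** For $n=0$ one finds $\nu_k=\pi^2k^2/(PV_f)$. This is the spectrum of a flat cylinder of area $V_f$ and modulus $PL/2\pi$, as expected from eight dimensions. For $n\ge1$, the non-zero eigenvalues solve

$$\mathrm{Ai}'(-\xi_0)\,\mathrm{Bi}'(-\xi_1)=\mathrm{Ai}'(-\xi_1)\,\mathrm{Bi}'(-\xi_0),\qquad(\xi_0,\xi_1)=\Big(\frac{P\nu}{n^2}\Big)^{1/3}(V_b,\;V_b+nV_f).$$

The cylinder spectrum reappears in the adiabatic regime $V_b\gg V_f$.

**Vertical models with $n\geq1$.** Put $\lambda=\sqrt{P\nu V_f}$ and $\xi=\frac23n\lambda V_f$. Matching the solutions at $t=V_b$ gives

$$\sin(\lambda V_b)\,\mathrm J_{-1/3}(\xi)+\cos(\lambda V_b)\,\mathrm J_{2/3}(\xi)=0,$$

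where $\mathrm J$ denotes Bessel functions.

**Models over $\mathbb P^2$.** With $j_{2/3,k}$ the $k$-th positive zero of $\mathrm J_{2/3}$,

$$\nu_k=\frac{9e}{8\sqrt2\,P}\,j_{2/3,k}^2.$$

## 5 Physical interpretation of the endpoints

We now take $C$ to be rational and combine Theorem 4.1 with standard dualities. The arguments in this section are physical ones and are not part of the theorems.

### 5.1 Regime of validity and the leading tower

By (4.4), the interval, the curve $C$ and the $\vartheta$-circle have sizes

$$\ell_I\asymp\mathcal V^{1/4}L^{1/2},\qquad\ell_C\asymp\mathcal V^{1/4},\qquad\ell_\vartheta\asymp\mathcal V^{1/4}L^{-1/2}.$$

The lightest string has tension of order $L^{-(d-1)/2}$. Strings wound on the circle are the M2-brane states of [4], and have mass $m_{\rm w}\asymp\mathcal V^{1/4}L^{-d/2}$. A wound string propagating across $C$ is an instanton on a vanishing 3-cycle, with action

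$$S_{\rm inst}\asymp m_{\rm w}\ell_C\asymp(\mathcal V/L^d)^{1/2}.$$

Classical control thus requires $\mathcal V\gg L^d$. Such a co-scaling is familiar from other settings [29, 7]. The condition involves only the overall volume, and no hierarchy between $V_b$ and $V_f$ is needed. Moreover,

$$m_1/m_{\rm w}\asymp L^{-1/2}\,S_{\rm inst}^{-1}.$$

So the tower of Theorem 4.1 is parametrically lighter than the winding towers throughout the controlled regime.

Consider the trajectories $\mathcal V=L^\gamma$ with $\gamma>d$. The canonical volume modulus is $\log\mathcal V/\sqrt2$. By (2.3), the tower decays with rate

$$\frac{\gamma+1}{\sqrt{2(\gamma^2+d)}}>\frac1{\sqrt2}.$$

This respects the lower bound $1/2$ proposed in [30].

### 5.2 Type II.a models

In the coordinate $t$, the Type IIB metric is

$$ds^2\simeq ds_6^2+\mathcal V^{1/2}H\Big(\frac{PL}{2\pi}dt^2+\eta|dz|^2\Big)+\ell_\vartheta^2\Big(\frac{d\vartheta}{2\pi}\Big)^2,\qquad\ell_\vartheta^2=\frac{2\pi\mathcal V^{1/2}}{PLH}.$$

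For $\gamma>2$ all lengths diverge, and the endpoint is ten-dimensional Type IIB theory. For $\gamma=2$ the circle stays finite, and the endpoint is nine-dimensional.

For $1<\gamma<2$ the circle shrinks and we dualise to M-theory. The duality map is $ds_{11}^2=\ell_\vartheta^{2/3}ds_9^2+\ell_\vartheta^{-4/3}ds^2_{T^2}$, where $T^2$ has unit area and modulus $\tau(z)$. After constant rescalings,

$$ds_{11}^2\simeq H(t)^{-1/3}ds_6^2+H(t)^{2/3}\big(dt^2+ds^2_{\rm K3}\big).\tag{5.1}$$

The K3 surface is the elliptic fibration over the interface curve, with its semi-flat metric. Its fiber and base have areas of order $L^{(2-\gamma)/3}$ and $L^{(2\gamma-1)/3}$, and the interval has length of order $L^{(\gamma+1)/3}$. The endpoint is therefore eleven-dimensional.

Equation (5.1) is the field of M5-branes smeared over K3, that is, the warped Hořava-Witten background [31]. This is an independent check of Theorem 4.1. Eleven-dimensional supergravity requires $H$ to be piecewise linear, with slope given by the four-form flux. For horizontal models the slope is $n$, as expected for instanton numbers $12\pm n$. The vertical 7-branes, which are the defects of [4], become singularities of the K3 surface extended along the interval.

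### 5.3 Vertical models and fractional M5-branes

When $r_C\ne0$ and $V_b<t_*$, the slope of $H$ jumps by $-1/n$ at $t=V_b$. This happens in every vertical model with $n\geq1$, and in the mixed section models with $n\ge1$ and $V_b<V_f$. In (5.1), the jump signals a source of M5-brane charge $1/n$ inside the interval. Its position is set by the tensor modulus.

A fractional charge requires an ADE singularity, and the geometry supplies one. The Weierstrass bundle on $B^0$ is $-K_B-C$, which has degree $1-n$ on $h$. So on $B^0$ the sections $f$ and $g$ vanish along $h$ to orders at least $4-4/n$ and $6-6/n$. At $C\cap h$, the K3 surface then has at least the following singularity.

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Orders of $(f,g)$ | $(2,3)$ | $(3,4)$ | $(3,5)$ | $(4,5)$ | $(4,5)$ |
| Singularity | $\mathrm D_4$ | $\mathrm E_6$ | $\mathrm E_7$ | $\mathrm E_8$ | $\mathrm E_8$ |

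For $n\ge7$, condition (a) fails. The listed singularities are precisely the smallest ones that admit a three-form holonomy $1/n$ in M-theory, and none admits a denominator above six [32]. A fractional M5-brane is the domain wall across which this holonomy jumps [33]. We therefore interpret these Type II.a models as M-theory on K3 times an interval, with an M5-brane of charge $1/n$.

### 5.4 Type III models

Here $\operatorname{Im}\tau\simeq L\,n(x)/2\pi$, so the coupling is weak throughout the interior of the interval. In string units the circle has radius of order $L^{(\gamma-3)/4}$, while $C$ and the interval grow.

For $\gamma>3$ the endpoint is ten-dimensional Type IIB theory, and for $\gamma=3$ it is nine-dimensional. For $2<\gamma<3$, T-duality gives a ten-dimensional Type IIA background with coupling of order $L^{-(\gamma+1)/4}$. Its Romans mass is the axion monodromy $n'(x)$ around the circle, so D8-branes sit at the kinks of $n(x)$.

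## 6 Discussion and future directions

We have shown that the adiabatic assumption of [4] is not needed to identify a light tower. At the two-derivative level, every one-parameter infinite-distance degeneration gives a Kaluza-Klein tower or a weakly coupled fundamental string, as the Emergent String Conjecture predicts. For single infinite-distance limits, the spectrum depends only on the integers $n_p$ and on the Zariski decomposition of $J-tC$.

Several questions remain. For $\mathcal V\lesssim L^d$, which includes the strict limit at fixed volume, instantons are unsuppressed and we make no claim about the quantum theory. Theorem 4.1 does not resolve the ends of the interval or the neighbourhood of the 7-branes, so our identification of the sources in Section 5 rests on duality. Finally, outside the class of Section 2.2 we have the scaling of the tower but not its limiting spectrum. When $q=2$, we expect a two-dimensional optimal transport problem to replace (4.2).

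## Appendix A: The volume form of a general degeneration

We prove Lemma 3.1 by the method of [12]. Blow up $B\times D$ over $\{u\Delta=0\}$ until the ideal $(f^3,g^2)$ is principal and the preimage of $\{u\Delta=0\}$ has simple normal crossings.

Cover the central fiber by finitely many unit polydiscs with coordinates $y_0,y_1,y_2$. We can arrange that $u$ is a constant times $\prod y_i^{b_i}$. We can also arrange that $M$, $|\Delta|$ and the modulus of the Jacobian are comparable to monomials in the $|y_i|$.

Put $r_i=-\log|y_i|$. By (2.1), after integrating over the angles, $Z\mu_u$ is comparable to

$$e^{-2\sum c_ir_i}\Big(1+\sum m_ir_i\Big)\,dr\qquad\text{on}\qquad\Big\{r_i\ge0,\ \sum b_ir_i=L+\text{const}\Big\}.\tag{A.1}$$

Here $dr$ is Lebesgue measure, $c_i\in\mathbb Q$, and $m_i\geq0$ is the pole order of $j$. Finiteness of $Z$ gives $c_i>0$ whenever $b_i=0$.

Let $\kappa$ be the minimum of $c_i/b_i$ over all charts and all $i$ with $b_i>0$. Call an index *essential* if $c_i=\kappa b_i$. After extracting the factor $|u|^{2\kappa}$, every non-essential variable is exponentially damped.

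A chart with no essential index contributes an exponentially small amount. In a chart with $q+1$ essential indices, these variables range over a $q$-simplex of size of order $L$. Such a chart has mass $\asymp|u|^{2\kappa}L^{q+\iota}$, where $\iota=1$ if some essential $m_i$ is positive and $\iota=0$ otherwise. Thus $d=\max(q+\iota)$. Call the charts attaining this maximum *dominant*.

Replacing $\mathcal A$ by $\mathcal A^p$ changes the $c_i$ by $O(p-1)$. For $p$ close to $1$, the exponents with $b_i=0$ stay positive. The other variables are $O(L)$, so the integral is at most $e^{O(L)}$. This proves the $L^p$ bound.

Suppose a dominant chart has $q\ge1$. Let $\sigma_1,\dots,\sigma_q$ cut out $q$ of its essential divisors, so that $x_i=r_i/L+O(1/L)$. Restricting the non-essential variables to $r_i\le1$ in (A.1) gives alternative 1 on any cube in the interior of the simplex.

Otherwise all dominant charts have $q=0$, and so $d=\iota=1$. The other charts have measure $O(1/L)$. In a dominant chart, the essential variable is $\gtrsim L$ outside an exponentially small set. Hence $\log|j|\gtrsim L$ there, which is alternative 2. ∎

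## Appendix B: The volume form of an open chain

We prove (4.1). Put $d_0=1$ for Type II.a and $d_0=2$ for Type III. In a chart $(s,z)$, set $\tilde f=f/s^4$ and $\tilde g=g/s^6$. By homogeneity,

$$Z\mu_u=2\pi L\,\mathcal A(\tilde f,\tilde g)\,dm.$$

Let $\Gamma$ be the union of the interface curves and the intermediate components. The function $s$ vanishes to order $p$ on $B^p$, and the strict transform of $\{s=0\}$ misses $\Gamma$. So $(\tilde f,\tilde g)$ are the resolved Weierstrass data near $\Gamma$, and are holomorphic there.

The fibers of $\Gamma\to C$ are compact and connected. Hence $(\tilde f,\tilde g)$ restricts on $\Gamma$ to a pair $(f_C(z),g_C(z))$. It converges uniformly to this pair when $x$ stays in a compact subset of $(0,P)$.

The discriminant $\Delta_C$ of this pair is not identically zero for Type II.a, by (a). For Type III it vanishes identically, which forces $n(x)>0$ on $(0,P)$. In that case $f_C\not\equiv0$, again by (a).

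For $p\le x\le p+1$, use the coordinates $e_p=u^{p+1}/s$ and $e_{p+1}=s/u^p$. Then

$$-\log|\tilde\Delta|=L\,n(x)-\log|\Delta'|,$$

with $\Delta'$ bounded. For Type II.a, take $\eta\propto\mathcal A(f_C,g_C)$ and $C^\circ=\{\Delta_C\neq0\}$. For Type III, take $\eta\propto|f_C|^{-1/2}$ and $C^\circ=\{f_C\ne0\}$. By adjunction $\eta\,d^2z$ is a measure on $C$, and it is finite by (a).

From (2.1) we obtain a constant $c>0$ such that

$$L^{-d_0}ZR\ge(c-o(1))\,\rho\,\eta$$

uniformly on boxes. Moreover, $L^{-d_0}ZR\to c\rho\eta$ whenever $x\notin\mathbb Z$ and $z$ avoids a finite set. It remains to show that $L^{-d_0}Z\to c$.

We use the semicontinuity theorem of [34] in the following form. Let holomorphic functions $F_i$ depend continuously on a parameter. If $(\max|F_i|)^{-a}$ is locally integrable at one parameter value, then for some $r>1$ it is bounded in $L^r_{\rm loc}$ at all nearby values. We apply this to $M^{-1/6}$ and to a small negative power of $|\Delta'|$.

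Near an interface, take $z$ as the variable and $(e_p,e_{p+1})$ as the parameter. The hypothesis holds by (a). By (2.1) and Hölder's inequality, $L^{-d_0}ZR$ is bounded in $L^{r'}(dm)$ for some $r'>1$. By Vitali's theorem, these regions together contribute $c+o(1)$ to $L^{-d_0}Z$.

Away from the interfaces, take $u$ as the parameter and use (b). That region contributes $O(1+L\max_pn_p)=O(L^{d_0-1})$ to $Z$. Hence $Z\sim cL^{d_0}$, which gives $d=d_0$ and (4.1). ∎

## Appendix C: The area of the slices

We prove Lemma 4.3. By approximation from above, we may assume that $\psi$ is smooth.

**Range of the slope.** The area of the transverse disc $\{|s|<e^{-Lx}\}$ at fixed $z$ is the $\vartheta$-average of $-\Phi_x$. Averaged over $z$, it converges to $\hat t(x)$ at continuity points of $\hat t$, by convexity. So $\hat t\ge0$.

These discs shrink onto $C$. A weak limit $\omega_0\in J$ of the currents $\omega_u$ therefore has generic Lelong number at least $\hat t(x)$ along $C$. By Siu's decomposition, $\omega_0-\hat t(x)[C]$ is a closed positive current. Hence $\hat t\le t_*$.

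**Total area.** Apply (3.1) with $\sigma=\sigma_u$, insert $\omega_u=\theta+dd^c\varphi_u$, and integrate by parts. The right side becomes

$$-\int G'(x)\,\gamma\wedge\theta-\int\frac{\varphi_u}L\Big(\psi'(x)\,L\,dx\wedge d^cx\wedge\gamma+\psi(x)\,\gamma^2\Big).$$

Off $C$ we have $x\to0$ pointwise. So the first term tends to $(J\cdot C)\int\psi$, and the $\gamma^2$ term tends to zero.

On the support of $\psi'$, the density of $L\,dx\wedge d^cx\wedge\gamma$ with respect to $dm$ converges uniformly to that of $\gamma|_C$. The remaining term therefore tends to $-C^2\int F\psi'=-C^2\int\hat t\,\psi$. Altogether,

$$L\int\psi\,dx\wedge d^cx\wedge\omega_u\to\int\psi(x)\,\big(J-\hat t(x)C\big)\cdot C\,dx.\tag{C.1}$$

The local and global versions of $x$ differ by a function of energy $O(1/L)$. They therefore give the same limits in each chart. This proves (4.7) when $r_C=0$.

**Area trapped at the negative curve.** Now let $n\ge1$ and $C\cdot h=1$. The complement of a $(+n)$-section in $\mathbb F_n$ is the resolution of $\mathbb C^2/\mathbb Z_n$, with exceptional curve $h$.

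On $\mathbb C^2$, with linear coordinates $\xi$, the section $\sigma_u$ is a polynomial with terms of degrees $1,n+1,2n+1,\dots$. Its linear part is non-zero because $h\not\subset C$. Call this polynomial $z_1$, and let $z_2$ be a complementary linear form. Then $(z_1,z_2)$ are $\mathbb Z_n$-equivariant coordinates near the origin. The functions $s=z_1/z_2$ and $z=z_2^n$ form one of our charts around $C\cap h$.

We have $J=V_f(h+n\mathfrak f)+V_b\mathfrak f$, and $h+n\mathfrak f$ is the class of the removed section. So $\omega_u$ pulls back to $dd^c\Psi$, where

$$\Psi=\varphi_u+V_b\log|\xi|+(\text{a function smooth near }h).$$

The function $\Psi$ is bounded above near the origin, so it extends to a psh function there. Its average $\bar\Psi(X_1,X_2)$ over the torus $|z_i|=e^{-X_i}$ is convex and non-increasing in each variable.

In our chart we may take $L\Phi=\Psi-V_b\log|z_2|$. With $Y=-\log|z|$, the torus average of $\Phi$ satisfies

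$$L\bar\Phi(x,Y)=\bar\Psi(Lx+Y/n,\;Y/n)+V_bY/n.$$

Since $\partial_2\bar\Psi\le0$, it follows that

$$-\partial_Y(L\bar\Phi)\ge\frac1n\big(-\partial_x\bar\Phi-V_b\big).$$

The left side equals $\int_{|z|<e^{-Y}}S\,d^2z\,d\vartheta/2\pi$, and is non-negative. Average over $Y\in[Y_0,Y_0+1]$, with $Y_0$ so large that these discs miss the supports of the $\beta_i$. By convexity, the average of $-\partial_x\bar\Phi$ converges to $\hat t$ in $L^1_{\rm loc}$.

These discs therefore carry at least $\frac1n\int\psi\,(\hat t-V_b)_+\,dx$ of the total (C.1) in the limit. Subtracting this gives (4.7). ∎
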